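\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\menu}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\REV}{\textnormal{\textsc{Rev}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}

\title{The Primitive Complexity of Bundle-Size Pricing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers $m$ items through a bundle-size pricing menu, and a buyer looks for her most profitable bundle using value and demand queries. Babaioff, Dobzinski and Kupfer [EC'23] proved that, for every prior over weighted matroid rank valuations, the seller can give up an $\eps$ fraction of the revenue and let the buyer finish in $O(\eps^{-3}\log^4 m)$ expected queries.

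We give a short, self-contained proof of this theorem. A single three-step loop finds the most valuable set of any given size in $O(\log^2 m)$ expected queries, even under adversarial tie-breaking. A binary search then shows that only $O(\eps^{-2}\log m)$ sizes have to be tried. The proof never uses the prior, so the guarantees hold for each valuation separately, and the bound improves to $O(\eps^{-2}\log^3 m)$. We also give a one-page proof of the companion exponential lower bound for submodular valuations.
\end{abstract}

\section{Introduction}

How hard is it to choose from a menu? One answer is to count its entries, as in the menu complexity of Hart and Nisan \cite{HN19}. By this measure some everyday menus are enormous. A seller who posts a price for each item offers exponentially many bundles. So does a seller who uses \emph{bundle-size pricing} \cite{CLS11}, and charges only according to the number of items taken.

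Babaioff, Dobzinski and Kupfer \cite{BDK23} proposed to count the buyer's work instead. The \emph{primitive complexity} of a menu is, up to a constant factor, the number of value and demand queries needed to find a most profitable bundle in it. Their main theorem says that bundle-size pricing is nearly simple in this sense. For every distribution over weighted matroid rank valuations, every bundle-size pricing menu can be replaced by one that keeps a $1-\eps$ fraction of the expected revenue and takes $O(\eps^{-3}\log^4 m)$ expected queries \cite[Theorem 4.1]{BDK23}.

\paragraph{The Original Proof.}
The proof in \cite{BDK23}, the only one that we know of, has two parts. The first finds a $k$-optimal set, that is, a most valuable set of size $k$, in $O(\log^3 m)$ expected queries. One randomized routine computes a maximum weight independent set. A second runs QuickSelect on that set. Since the demand oracle may break ties badly, each pivot calls a third routine that collects all items tied with it. The first and third routines in turn call a sampler.

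The second part limits the number of sizes that the buyer tries. It rounds the prices, deletes offers that earn little under the prior, and branches on the range of prices and on the upper tail of the prior. One branch switches to selling only the grand bundle, and another runs the greedy algorithm on rare valuations.

\paragraph{Our Results.}
We replace both parts with shorter arguments, which also prove more.

\medskip\noindent\textbf{Theorem I:} For every bundle-size pricing menu and every $\eps\in(0,1)$ there is a bundle-size pricing menu that earns at least a $1-\eps$ fraction of its revenue on every valuation. In the new menu, a buyer with any weighted matroid rank valuation can find a most profitable bundle with $O(\eps^{-2}\log^3 m)$ queries in expectation.

\medskip\noindent The theorem of \cite{BDK23} follows by averaging over the prior. The prior can be dropped because prices increase with the bundle size while marginal values decrease. A binary search finds where the two sequences cross, and only prices within a factor $m$ of the crossing matter. After rounding there are few such prices. For each of them we apply the following algorithm.

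\medskip\noindent\textbf{Theorem II:} A $k$-optimal set of a weighted matroid rank valuation can be found, with no error, using $O(\log m)$ demand queries and $O(\log^2 m)$ value queries in expectation.

\medskip\noindent The algorithm never tries to resolve a tie. It keeps an interval of prices and counts only the items whose values lie strictly inside it. Items made redundant by the matroid are just items tied at $0$, so the matroid needs no separate phase.

Babaioff et al.\ also showed that submodular valuations require $1.3^m$ queries \cite[Theorem 5.1]{BDK23}. They used a random family of bundles and simulated demand queries by value queries. We use one explicit quadratic function and one exchange of items. Theorems I and II do not depend on this result.

\medskip\noindent\textbf{Theorem III:} Finding a $k$-optimal set of a submodular valuation with constant probability requires $\Omega(2^{m/2}/m^3)$ value and demand queries.

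\paragraph{Connections to Earlier Work.}
Our algorithm is a variant of Hoare's QuickSelect \cite{Hoare61}. Using a uniform demand query as its pivot step, and reducing a menu to a few $k$-optimal sets, are ideas of \cite{BDK23}. Searching for the uniform price at which demand crosses $k$ goes back to Badanidiyuru, Dobzinski and Oren \cite{BDO12}. Sampling by binary search in a random order is folklore. The rounding in Lemma~\ref{lem:round} is the discounting argument of Hart and Nisan \cite{HN19}, which \cite{BDK23} also uses; we include its proof. What is new in Theorems I and II is the treatment of ties (Section~\ref{sec:alg}) and the window of relevant prices (Lemma~\ref{lem:window}). Ties in top-$k$ selection were recently studied in a different query model by Kupfer \cite{Kupfer26}.

Theorem III follows a known scheme: plant a good bundle, and show that one demand query can test only a few candidates. The scheme appears in \cite{BDO12}, and in the ``sparse demand'' property of D\"utting, Feldman, Gal-Tzur and Rubinstein \cite{DFGR26}. Our contribution there is the function and the exchange.

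\paragraph{Future Directions.}
It is asked in \cite{BDK23} whether polylogarithmically many queries suffice for gross substitutes valuations. We do not answer this question. The only obstacle is Theorem II, since the rest of our proof of Theorem I needs only that the value of a $k$-optimal set is concave in $k$.

\section{Model and Preliminaries}

\paragraph{Valuations.}
There is a set $M$ of $m\ge2$ items. A valuation is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$. We write $v(x)$ for $v(\{x\})$ and $v(S\mid A)$ for $v(S\cup A)-v(A)$. A valuation is \emph{submodular} if $v(x\mid A)$ never increases when an item is added to $A$. It is a \emph{weighted matroid rank} valuation if there are a matroid and nonnegative item weights such that $v(S)$ is the weight of a heaviest independent subset of $S$. Additive valuations are the special case in which all sets are independent.

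\paragraph{Maximization Subject to a Cardinality Constraint.}
For $0\le k\le m$ let $F(k)=\max_{|S|=k}v(S)$. A set attaining this maximum is \emph{$k$-optimal}. The one result that we quote is the correctness of the greedy algorithm for matroids \cite{Edmonds71}, applied to the truncations of the matroid.

\begin{quote}
Scan the items in any order of non-increasing weight, and keep an item whenever the kept set stays independent. Then for every $k$, the first $k$ items kept (all of them, if there are fewer) form a heaviest independent set among those with at most $k$ items.
\end{quote}

\noindent Let $w_1\ge w_2\ge\dots\ge w_m$ be the weights of the kept items, padded with zeros. For a weighted matroid rank valuation we thus have $F(k)=w_1+\dots+w_k$. In particular, the $w_j$ do not depend on the order.

\paragraph{Mechanisms.}
A \emph{bundle-size pricing menu} $\menu$ is a list of offers $(k_i,p_i)$, $i=0,\dots,n$, where $0\le k_0<\dots<k_n\le m$ and $0=p_0<\dots<p_n$. Offer $i$ sells any $k_i$ items for $p_i$. The buyer takes a \emph{best offer}, one that maximizes $F(k_i)-p_i$, and we assume nothing about her choice among best offers. Her payment is $\REV_\menu(v)$, and its expectation over $v\sim\D$ is $\REV(\menu,\D)$.

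\paragraph{Queries.}
A \emph{value query} returns $v(S)$. A \emph{demand query} specifies nonnegative item prices $p$ and returns a \emph{demanded} set, one that maximizes the profit $v(S)-p(S)$. If several sets are demanded, an adversary chooses among them. A \emph{uniform} price is the same for all items. The primitive operation of \cite{BDK23} returns a demanded set together with its value. It can simulate either query and can be simulated by two, so we simply count queries.

\section{An Algorithm for Maximization Subject to a Cardinality Constraint}\label{sec:alg}

\begin{theorem}\label{thm:select}
There is a randomized algorithm that, given $k$ and a weighted matroid rank valuation $v$, always returns a $k$-optimal set. In expectation it makes $O(\log m)$ demand queries and $O(\log^2 m)$ value queries.
\end{theorem}

For intuition, suppose that $v$ is additive. QuickSelect prices all undecided items at the value of a random one, and continues on the side that contains the $k$-th best item. This can stall: if almost all items are tied with the pivot, the oracle can put them on the side where we continue. We therefore keep an interval $[\ell,h]$ that contains all undecided values, and draw pivots only from items not tied at its endpoints. One query at the midpoint disposes of the items tied at one endpoint. After that, a value query reveals whether a set contains any item that is not tied at the other.

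\subsection{Splitting at a Price}

\begin{lemma}\label{lem:demand}
Let $u$ be a weighted matroid rank valuation on a set $N$, with greedy weights $w_1\ge w_2\ge\cdots$. Let $D$ be demanded at a uniform price $p>0$.
\begin{enumerate}
\item[(a)] For a suitable order, $D$ consists of the first $|D|$ items kept by the greedy algorithm.
\item[(b)] $w_j\ge p$ for $j\le|D|$, and $w_j\le p$ for $j>|D|$.
\item[(c)] $u(\cdot\mid D)$ is a weighted matroid rank valuation on $N\setminus D$. For $x\in N\setminus D$, the value $u(x\mid D)$ is at most $p$ and equals $u(x)$ or $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $D$ is independent, since otherwise an item could be dropped at no loss in value. No independent set with at most $|D|$ items is heavier, since it would be more profitable. Raise the weights in $D$ by a positive amount smaller than every nonzero difference of weights. Now $D$ is the unique heaviest independent set with at most $|D|$ items, so the greedy algorithm keeps it first. The order used is also non-increasing for the original weights.

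(b) The size $|D|$ maximizes $\sum_{j\le d}(w_j-p)$ over $d$, and the $w_j$ are non-increasing.

(c) Let $S\subseteq N\setminus D$. The set $D$ is still demanded when $u$ is restricted to $D\cup S$, so by (a) it extends to a heaviest independent subset of $D\cup S$. Hence $u(S\mid D)$ is the largest weight of a set $T\subseteq S$ for which $D\cup T$ is independent. Such sets $T$ are the independent sets of a matroid, the contraction by $D$. Taking $S=\{x\}$ gives $u(x\mid D)\in\{u(x),0\}$. Finally, $u(x\mid D)\le p$ because adding $x$ to $D$ does not increase the profit.
\end{proof}

The algorithm keeps a set $A$ of accepted items, a set $N$ of undecided items, and an interval $[\ell,h]$. Initially $A=\emptyset$, $N=M$ and $[\ell,h]=[0,v(M)+1]$. From now on $u$ denotes the valuation $v(\cdot\mid A)$ on $N$, and the \emph{value} of an item $x\in N$ means $u(x)$. The state changes only through the following operation, defined for a positive $p\in[\ell,h]$.

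\begin{quote}
$\Split(p)$: Find a set $D\subseteq N$ demanded by $u$ at the uniform price $p$.\\
If $|A|+|D|\ge k$, set $N\leftarrow D$ and $\ell\leftarrow p$.\\
Otherwise, set $A\leftarrow A\cup D$, $N\leftarrow N\setminus D$ and $h\leftarrow p$.
\end{quote}

A split takes one demand query to $v$. Price the items of $A$ at $0$, those of $N$ at $p$, and all others at $v(M)+1$. By monotonicity the answer stays demanded when $A$ is added to it, so its intersection with $N$ serves as $D$.

\begin{lemma}\label{lem:inv}
The following hold after any sequence of splits.
\begin{enumerate}
\item[(i)] $u$ is a weighted matroid rank valuation, and some $k$-optimal set $S$ of $v$ has $A\subseteq S\subseteq A\cup N$.
\item[(ii)] All item values lie in $[\ell,h]$, and $u$ is additive if $\ell>0$.
\end{enumerate}
Moreover, a split can change the value of an item that stays in $N$ only by lowering it to $0$.
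\end{lemma}

\begin{proof}
Both properties hold initially. Consider a split. By (i), adding any $(k-|A|)$-optimal set of $u$ to $A$ gives a $k$-optimal set of $v$. By Lemma~\ref{lem:demand}(a), the greedy algorithm provides such a set that is contained in $D$ in the first case of the split, and contains $D$ in the second.

In the first case $u$ is restricted to the independent set $D$. There it is additive, and its item values are at least $p$ by Lemma~\ref{lem:demand}(b). In the second case $u$ becomes $u(\cdot\mid D)$, and Lemma~\ref{lem:demand}(c) gives all the remaining claims when $\ell=0$. When $\ell>0$, we note in addition that $u$ is additive, so it stays additive and its item values do not change.
\end{proof}

\subsection{Proof of Theorem \ref{thm:select}}

The algorithm repeats the following round.
\begin{enumerate}
\item Call $\Split\big(\frac{\ell+h}{2}\big)$. Let $t$ be the one of $\ell,h$ that this call did not reassign.
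\item If $u(N)=t|N|$, return $A$ together with any $k-|A|$ items of $N$.
\item Otherwise draw a pivot $x$ uniformly from $I=\{y\in N: u(y)\ne t\}$, and call $\Split(u(x))$.
\end{enumerate}

\paragraph{Correctness.}
We claim that after Step 1, for every $R\subseteq N$,
\begin{equation}\label{eq:test}
u(R)=t|R| \quad\Longleftrightarrow\quad R\cap I=\emptyset .
\end{equation}
If $\ell>0$, this holds because $u$ is additive and all item values lie on one side of $t$. If $\ell=0$, then Step 1 reassigned $h$, so $t=0$; and a set has value $0$ exactly when all its items do. In both cases the items of $I$ have positive values, so the split in Step 3 is legal.

If Step 2 returns, then $I=\emptyset$. By \eqref{eq:test}, all subsets of $N$ of size $k-|A|$ have the same value, so the output is $k$-optimal by Lemma~\ref{lem:inv}(i).

\paragraph{The cost of a round.}
If Step 2 does not return, then $I\neq\emptyset$. Order $N$ uniformly at random. By \eqref{eq:test}, binary search finds the shortest prefix that meets $I$, and the last item of this prefix is uniform in $I$. A round thus takes at most two demand queries and $O(\log m)$ value queries.

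\paragraph{The number of rounds.}
Call $y\in N$ \emph{inner} if $\ell<u(y)<h$. The interval only shrinks, and values change only by dropping to $0$. So an item that is inner after a split was inner before it, with the same value.

Every $y\in I$ was inner at the start of the round. Indeed, $u(y)$ lies between $t$ and the midpoint and differs from $t$, so it is strictly inside the old interval. Being positive, it did not change in Step 1.

Conversely, every item that is inner at the end of the round was inner before Step 3, and so belongs to $I$. The pivot's value is now an endpoint, so all these items lie strictly on one side of it. If the pivot is the $i$-th item of $I$ in order of value, there are at most $\max\{i-1,|I|-i\}$ of them. The average of this bound over $i$ is at most $\frac34|I|$.

Hence after $r$ rounds the expected number of inner items, counted as $0$ once the algorithm has stopped, is at most $(3/4)^r m$. A round that starts with no inner item has $I=\emptyset$ and is the last. So there are more than $r+1$ rounds with probability at most $\min\{1,(3/4)^r m\}$. Summing over $r$, the expected number of rounds is $O(\log m)$. \qed

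\section{Bundle-Size Pricing Has Low Primitive Complexity}\label{sec:menu}

\begin{theorem}\label{thm:main}
For every bundle-size pricing menu $\menu_1$ and every $\eps\in(0,1)$ there is a bundle-size pricing menu $\menu_2$ with the following properties.
\begin{enumerate}
\item[(a)] $\REV_{\menu_2}(v)\ge(1-\eps)\REV_{\menu_1}(v)$ for every valuation $v$.
\item[(b)] A randomized algorithm always finds a most profitable bundle in $\menu_2$, and makes $O(\eps^{-2}\log^3 m)$ value and demand queries in expectation, for every weighted matroid rank valuation.
\end{enumerate}
In particular, for every distribution $\D$ over weighted matroid rank valuations we have $\REV(\menu_2,\D)\ge(1-\eps)\REV(\menu_1,\D)$, and the query bound holds in expectation over $\D$.
\end{theorem}

We use two lemmas. The first spaces the prices geometrically. It also discounts them, so that the rounding cannot push the buyer to a much cheaper offer. The second shows that each buyer needs to look at only a narrow window of prices.

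\begin{lemma}[after \cite{HN19}]\label{lem:round}
Let $\eta=\eps/2$. There is a menu $\menu_2$ that satisfies Theorem~\ref{thm:main}(a) and whose positive prices are distinct integer powers of $1+\eta^2$.
\end{lemma}

\begin{proof}
Let $(k_i,p_i)$ be the offers of $\menu_1$. Put $q_0=0$, and for $i\ge1$ let $q_i$ be $(1-\eta)p_i$ rounded down to an integer power of $1+\eta^2$. Then $q_i\ge(1-\eta)(1-\eta^2)p_i\ge(1-\eta-\eta^2)p_i$, so the discounts satisfy
\[
\eta p_i\le p_i-q_i\le\eta(1+\eta)p_i .
\]
The menu $\menu_2$ consists of the offers $(k_i,q_i)$, keeping only the largest size at each price. By monotonicity, a best offer of $\menu_2$ is also best among all the offers $(k_i,q_i)$.

Suppose that the buyer takes offer $i$ in $\menu_1$ and offer $j$ in $\menu_2$. Then $F(k_i)-p_i\ge F(k_j)-p_j$ and $F(k_j)-q_j\ge F(k_i)-q_i$. Adding these gives $p_j-q_j\ge p_i-q_i$, and hence $p_j\ge p_i/(1+\eta)$. Therefore
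\[
q_j\ge\frac{1-\eta-\eta^2}{1+\eta}\,p_i=\Big(\frac1{1+\eta}-\eta\Big)p_i\ge(1-\eps)p_i. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:window}
Fix a bundle-size pricing menu with offers $(k_0,p_0),\dots,(k_n,p_n)$ and a weighted matroid rank valuation. With $O(\log m)$ demand queries we can find an index $i$ such that either $i$ is a best offer, or $i<n$ and some best offer has a price in $[p_{i+1},\,m\,p_{i+1}]$.
\end{lemma}

\begin{proof}
To test an index $i\in\{1,\dots,n\}$, make a demand query at the uniform price $p_i$. Call $i$ \emph{low} if the answer has at least $k_i$ items, and \emph{high} otherwise. By Lemma~\ref{lem:demand}(b), $w_{k_i}\ge p_i$ if $i$ is low and $w_{k_i}\le p_i$ if $i$ is high. Declare $0$ low and $n+1$ high. Binary search finds a low index $i$ for which $i+1$ is high.

No offer $j<i$ is better than $i$, because
\[
F(k_i)-F(k_j)\ge w_{k_i}\ge p_i\ge p_i-p_j .
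\]
If $i<n$, every offer $j$ with $p_j>m\,p_{i+1}$ is worse than $i+1$, because
\[
F(k_j)-F(k_{i+1})\le(m-1)\,w_{k_{i+1}}\le(m-1)\,p_{i+1}<p_j-p_{i+1}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\menu_2$ from Lemma~\ref{lem:round} and apply Lemma~\ref{lem:window} to it. This leaves at most $2+\log_{1+\eta^2}m=O(\eps^{-2}\log m)$ candidate offers. For each candidate, find an optimal set of the offered size by Theorem~\ref{thm:select} and query its value. Return the most profitable of these sets. Each candidate costs $O(\log^2 m)$ queries in expectation.
\end{proof}

\section{Hardness for Submodular Valuations}

Finally, we show that Theorem~\ref{thm:select} does not extend to submodular valuations. Since $\sqrt2>1.3$, the next theorem implies the bound of \cite[Theorem 5.1]{BDK23}.

\begin{theorem}\label{thm:hard}
Fix $\delta>0$. Suppose that a randomized algorithm, given $k$ and a submodular valuation, finds a $k$-optimal set with probability at least $\delta$. Then on some input it makes $\Omega(2^{m/2}/m^3)$ value and demand queries in expectation. This holds even if the demand oracle breaks ties by a fixed order of the bundles.
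\end{theorem}

Assume that $m\ge4$, and let $n=\lfloor m/2\rfloor$, $s=\lfloor n/2\rfloor$ and $k=2s$. Name $2n$ of the items $x_1,\dots,x_n,y_1,\dots,y_n$. Let $a$ be the additive function with $a(x_i)=3$ for all $i$ and $a(z)=1$ for every other item $z$. Define
\[
g(S)=7m|S|+(k-|S|)\,a(S).
\]
For $P\subseteq\{1,\dots,n\}$ of size $s$, let $G_P=\{x_i,y_i:i\in P\}$. Let $v_P$ agree with $g$ everywhere, except that $v_P(G_P)=g(G_P)+\frac12$.

For $z\notin S$ we have $g(z\mid S)=7m+(k-|S|-1)\,a(z)-a(S)\ge m$. Adding another item $z'$ to $S$ lowers this marginal value by $a(z)+a(z')\ge2$. The bonus changes each marginal value by at most $\frac12$, so $v_P$ is monotone and submodular. All sets of size $k$ have the same value under $g$, so $G_P$ is the unique $k$-optimal set of $v_P$.

For a price vector $p$, let $\mu=\max_S\,(g(S)-p(S))$. Say that the demand query $p$ \emph{exposes} $P$ if $g(G_P)-p(G_P)\ge\mu-\frac12$. Say that a value query exposes $P$ if it asks for $G_P$. A query that does not expose $P$ has the same answer under $v_P$ as under $g$.

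\begin{lemma}\label{lem:expose}
Every query exposes at most $m^2$ sets.
\end{lemma}

\begin{proof}
A value query exposes at most one set. Suppose that a demand query $p$ exposes two sets $P,Q$ with $|Q\setminus P|\ge2$. Choose $i\in P\setminus Q$ and distinct $j,j'\in Q\setminus P$, and trade $x_i$ for $y_j,y_{j'}$:
\[
S=(G_P\setminus\{x_i\})\cup\{y_j,y_{j'}\},\qquad T=(G_Q\setminus\{y_j,y_{j'}\})\cup\{x_i\}.
\]
Then $|S|=k+1$, $a(S)=4s-1$, $|T|=k-1$ and $a(T)=4s+1$. Therefore
\[
g(S)+g(T)=14mk+2=g(G_P)+g(G_Q)+2 .
\]
The trade does not change the total price. So the profits of $S$ and $T$ under $g$ sum to at least $2(\mu-\frac12)+2>2\mu$, contradicting the definition of $\mu$. Hence any two exposed sets differ by a single swap, and there are at most $1+s(n-s)\le m^2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the algorithm makes at most $q$ queries in expectation on every $v_P$. Cut it off after $q'=\lceil2q/\delta\rceil$ queries. By Markov's inequality it still succeeds with probability at least $\delta/2$. By averaging, we can fix its coins so that it succeeds for at least a $\delta/2$ fraction of the sets $P$.

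Run this deterministic algorithm on $g$. If no query of the run exposes $P$, then the run on $v_P$ is identical. So the algorithm succeeds only for the exposed sets and for at most one other. By Lemma~\ref{lem:expose},
\[
q'm^2+1\ge\frac\delta2\binom ns\ge\frac\delta2\cdot\frac{2^n}{n+1},
\]
which gives $q=\Omega(2^{m/2}/m^3)$.
\end{proof}

\end{document}
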